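\documentclass[10pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}

\title{The almost sure profile of a branching random walk near its edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n(x)$ be the number of particles below $x$ at generation $n$ in a branching random walk in the boundary case, and let $Z_\infty$ be the limit of the derivative martingale. Biggins (\emph{Ann.\ Probab.}\ 20 (1992), 137--151) proved a strong law for such counts at linear distance from the edge of the cloud. We find how close to the edge a strong law persists. If $(x_n)$ is nondecreasing and $\log n\ll x_n\ll n$, then
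\[
\frac{\sigma^2 n}{2x_n}\,\frac{N_n(x_n)}{\E[N_n(x_n)]}\xrightarrow[n\to\infty]{(\mathrm{a.s.})}Z_\infty
\qquad\text{if and only if}\qquad \sum_{n\ge1}\frac1{x_n^3}<\infty .
\]
When the series converges, the convergence is uniform over all sublinear levels above $x_n$. The same test holds for branching Brownian motion, where Flath had obtained convergence in probability and ruled out almost sure convergence at distances $O(t^{1/3})$. We also deduce the almost sure profile of random binary search trees near their extreme levels.
\end{abstract}

\section{Introduction}

\subsection{Definitions and motivations}

\paragraph{The model.}
A branching random walk (BRW) starts from one particle at $0$. At each generation, every particle is replaced by children whose displacements form an independent copy of a given point process. For a particle $u$, write $|u|$ for its generation, $V(u)$ for its position and $u_i$ for its ancestor at generation $i$. Let $(\cF_n)$ be the natural filtration. We work in the boundary case,
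\begin{equation}\label{H1}
\E\sum_{|u|=1}e^{-V(u)}=1,\qquad \E\sum_{|u|=1}V(u)e^{-V(u)}=0,\qquad \sigma^2:=\E\sum_{|u|=1}V(u)^2e^{-V(u)}>0,
\end{equation}
so that the population survives with positive probability and its lower edge has speed $0$. We assume that, for some $\eta\in(0,1/4]$,
\begin{equation}\label{H2}
\E\Big[\Big(\sum_{|u|=1}e^{-V(u)+\eta|V(u)|}\Big)^2\Big]<\infty .
\end{equation}
Let $(S_n)$ be the centered random walk defined by $\E[F(S_1)]=\E\sum_{|u|=1}e^{-V(u)}F(V(u))$, and set $\Phi(w):=\E[e^{wS_1}]$. Our last assumption is that we are in one of the following cases:
\begin{itemize}
\item the \emph{lattice case}: $S_1\in b+\lambda\mathbb Z$ a.s., where $\lambda>0$ is the maximal span;
\item the \emph{Cram\'er case}: $\limsup_{|\tau|\to\infty}|\Phi(i\tau)|<1$.
\end{itemize}

\paragraph{The additive and derivative martingales.}
These are
\[
W_n(\beta):=\Phi(1-\beta)^{-n}\sum_{|u|=n}e^{-\beta V(u)}\qquad\text{and}\qquad Z_n:=\sum_{|u|=n}V(u)e^{-V(u)},
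\]
and we abbreviate $W_n:=W_n(1)$. Under \eqref{H1} and \eqref{H2}, $Z_n$ converges a.s.\ to a finite limit $Z_\infty$, which is positive a.s.\ on survival \cite{BK04,Aid13}. Madaule \cite{Mad16} showed that
\begin{equation}\label{madaule}
W_\infty(\beta)/(1-\beta)\longrightarrow 2Z_\infty\qquad\text{as }\beta\nearrow1,
\end{equation}
in probability. For branching Brownian motion (BBM), Chen and Pain \cite{CP26} recently proved that this holds almost surely.

\paragraph{The profile.}
We study the level sets
\[
N_n(x):=\#\{u:|u|=n,\ V(u)\le x\}.
\]
In the bulk, their behavior is classical. By the work of Biggins \cite{Big79,Big92}, the ratio $N_n(x)/\E[N_n(x)]$ is a.s.\ asymptotic to $W_\infty(\beta)$, where $(\log\Phi)'(1-\beta)=x/n$, as long as $\beta$ stays in a compact subset of the subcritical range. When $x/n\to0$ we have $1-\beta\sim x/(\sigma^2n)$. In view of \eqref{madaule}, it is then natural to expect
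\begin{equation}\label{Lambda}
\Lambda_n(x):=\frac{\sigma^2n}{2x}\,\frac{N_n(x)}{\E[N_n(x)]}
\end{equation}
to be close to $Z_\infty$.

\paragraph{Motivations.}
For BBM, Flath \cite{Fla25} proved convergence in probability of the rescaled level sets to $Z_\infty$ at all diverging sublinear distances from the tip. He also showed that the convergence is not almost sure at distances $O(t^{1/3})$. The strong law thus holds at distance of order $t$ and fails at distance $t^{1/3}$, and to our knowledge the range in between has remained open. The same question arises for the profile of random search trees, whose almost sure asymptotics were known away from the extreme levels \cite{CDJ01,CKMR05}. We answer it for a general BRW.

\subsection{Main results}

\paragraph{An integral test.}
Our first result is a strong law, uniform in the level.

\begin{thm}\label{thm:as}
Let $(x_n)$ be positive and nondecreasing, with $\sum_n x_n^{-3}<\infty$.Almost surely, $\Lambda_n(x)\to Z_\infty$ as $n\to\infty$ and $x/n\to0$ subject to $x\ge x_n$. In other words,
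\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{x_n\le x\le\delta n}|\Lambda_n(x)-Z_\infty|=0\qquad\text{a.s.}
\]
\end{thm}

The second one shows that the summability condition cannot be weakened.

\begin{thm}\label{thm:div}
Let $(x_n)$ be positive and nondecreasing, with $x_n/\log n\to\infty$ and $\sum_n x_n^{-3}=\infty$. Then, almost surely on survival,
\[
\limsup_{n\to\infty}\Lambda_n(x_n)=\infty .
\]
\end{thm}

For instance, the strong law holds at level $n^{1/3}(\log n)^{\alpha}$ exactly when $\alpha>1/3$.

\paragraph{Branching Brownian motion.}
We use the normalization of \cite{CP26}. Particles are Brownian motions with drift $1$. They branch at rate $1/(2\E[L-1])$ into $L$ children, where $\E[L]>1$ and $\E[L^2]<\infty$. Define $N_t(x)$, $\Lambda_t(x)$ and $Z_\infty$ as above, with $\sigma=1$.

\begin{cor}\label{cor:bbm}
Let $t\mapsto x_t$ be positive and nondecreasing. If $\int_1^\infty x_t^{-3}\dd t<\infty$, then almost surely
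\[
\frac{N_t(x)}{\sqrt{2/\pi}\;x\,t^{-3/2}\,e^{x-x^2/(2t)}}\longrightarrow Z_\infty
\]
as $t\to\infty$ and $x/t\to0$ subject to $x\ge x_t$. If the integral diverges and $x_t/\log t\to\infty$, then $\limsup_{t\to\infty}\Lambda_t(x_t)=\infty$ a.s.\ on survival.
\end{cor}

\begin{rem}
Levels are measured here from the origin, and in \cite{Fla25} from the typical position $\frac32\log t$ of the tip. This shift has no effect on the test. By \cite[Theorem 1.1]{CP26}, on survival the convergence can also be written $N_t(x)\sim W_\infty(1-x/t)\,\E[N_t(x)]$, which is the formula valid in the bulk.
\end{rem}

\paragraph{Binary search trees.}
Insert a sequence of i.i.d.\ uniform keys in a binary search tree, and let $U_k(n)$ be the number of external nodes at depth $k$ after $n$ insertions. The occupied depths range from about $\alpha_-\log n$ to about $\alpha_+\log n$, where $\alpha_-\approx0.373$ and $\alpha_+\approx4.311$ solve $\alpha\log(2e/\alpha)=1$.

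\begin{cor}\label{cor:bst}
For $\alpha\in\{\alpha_-,\alpha_+\}$, there is a random variable $\mathcal Z_\alpha\in(0,\infty)$ with the following property. If $(d_n)$ is positive and nondecreasing with $\sum_n 1/(nd_n^3)<\infty$, then almost surely
\[
U_k(n)\sim\mathcal Z_\alpha\,\frac{|k-\alpha\log n|}{\log n}\,\frac{(2\log n)^k}{n\,k!}
\]
as $n\to\infty$ and $k/\log n\to\alpha$ subject to $\alpha_-\log n+d_n\le k\le\alpha_+\log n-d_n$.
\end{cor}

\subsection{Related literature and further questions}

\paragraph{Profiles.}
The use of complex martingales and Fourier inversion to count particles in the bulk is due to Uchiyama \cite{Uch82} and Biggins \cite{Big92}. It was brought to search trees in \cite{CDJ01,CKMR05} and refined into Edgeworth expansions in \cite{KMS17}. These arguments take place in compact subsets of the open region where the martingales converge. Convergence on the boundary of that region is studied in \cite{KM17}, and the approach to the critical point from within it in \cite{CP26}.

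\paragraph{Almost sure behavior of the front.}
The minimal position is typically near $\frac32\log n$, but it returns infinitely often to about $\frac12\log n$ \cite{HS09}. Hu \cite{Hu15} described these returns by an integral test. Such low particles prevent the Seneta--Heyde convergence of \cite{AS14} from being almost sure, and they produce the $1$-stable fluctuations of \cite{MP19}. They are also behind Theorem \ref{thm:div}, in which the exponent $1/3$ is the one found by Flath. See \cite{BCF26} for an almost sure localization of the paths which contribute to $Z_\infty$.

\paragraph{Further questions.}
We have not looked for the weakest moment assumption, and we do not treat non-lattice steps which fail Cram\'er's condition. One may also ask for the analogue of Theorem \ref{thm:as} for level sets of log-correlated Gaussian fields.

\subsection{Proof strategy and organization of the paper}

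The method comes from Chen and Pain \cite{CP26}, who build on \cite{Big92}. They make the parameter complex and compare the additive martingale with a hyperbolic sine transform of the particle configuration. They prove a moment bound on a barrier event for each parameter, and make it uniform by Cauchy's formula before applying the Borel--Cantelli lemma. We follow this scheme, but the uniform bound is then integrated along a contour to recover the profile itself.

Two additions are needed. First, a general walk has no reflection principle. We replace the hyperbolic sine by the difference of the two exponentials on which the walk has the same eigenvalue. The second exponential has a negligible effect on the profile (Lemma \ref{lem:rep}), and subtracting it makes the noise created near the barrier much smaller. As in \cite{MP19}, the barrier is raised to a level of order $\log n$, and positions are measured from it so that no logarithm is lost.

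Second, a bound on the whole martingale is too crude at level $X\approx n^{1/3}$. We cut time into windows of length $X^2$, and integrate the recent windows along the boundary of the region of convergence. Consider generations of order $T$ and a barrier at height $\gamma$. The barrier is crossed with probability $O(e^\gamma T^{-1/2})$. If it is not crossed, some window perturbs the profile with probability $O(e^{-\gamma}T^{5/2}X^{-6})$. For the best $\gamma$ both terms equal $T/X^3$, and summing over dyadic $T$ gives the series $\sum x_n^{-3}$.

Section \ref{sec:prelim} contains the contour representation and the estimates. Theorems \ref{thm:as} and \ref{thm:div} are proved in Sections \ref{sec:as} and \ref{sec:div}, and the corollaries in Section \ref{sec:cont}.

\section{Preliminary results}\label{sec:prelim}

The positive constants $c,C$ may change from line to line. They depend only on the reproduction law and on the function $f$ fixed in Section \ref{sec:rep}. Constants $C_K$ may also depend on $K$.

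\subsection{Barrier estimates}

The many-to-one formula states that, for measurable $F\ge0$,
\[
\E\sum_{|u|=n}e^{-V(u)}F(V(u_1),\dots,V(u_n))=\E[F(S_1,\dots,S_n)].
\]
We use three classical bounds for centered walks with finite positive variance (see \cite{Koz76}, \cite[Chapter III]{Pet75} and \cite[Appendix B]{Aid13}, respectively):
\begin{gather}
\P\Big(\min_{i\le n}S_i\ge-K\Big)\le \frac{C_K}{\sqrt n},\qquad \sup_{y\in\mathbb R}\P(S_n\in[y,y+1])\le \frac C{\sqrt n},\label{rw1}\\
\sup_{y\ge0}\ \sum_{k\ge0}\E\Big[e^{-(y+S_k)/2};\ \min_{i\le k}S_i\ge-y\Big]<\infty .\label{rw2}
\end{gather}
For $K>0$, $m\ge1$ and $\gamma\ge0$, define the good events
\[
G_K:=\{V(u)\ge-K\text{ for all }u\},\qquad E_{m,\gamma}:=\{V(u)\ge\gamma\text{ whenever }|u|\ge m\}.
\]

\begin{lem}\label{lem:barrier}
We have $\P(G_K^c)\le e^{-K}$, $\P(G_K\setminus E_{m,\gamma})\le C_Ke^{\gamma}m^{-1/2}$ and $\E[\1_{G_K}W_m]\le C_Km^{-1/2}$.
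\end{lem}

\begin{proof}
By the many-to-one formula, the expected number of particles which are the first of their line to lie below $-K$ is at most $e^{-K}$. Next, count the particles whose line stays in $[-K,\infty)$ up to generation $m$, and which are the first of their line, from generation $m$ on, to lie below $\gamma$. Their expected number is at most $e^\gamma\P(\min_{i\le m}S_i\ge-K)$. Finally, $\E[\1_{G_K}W_m]\le\P(\min_{i\le m}S_i\ge-K)$. We conclude with \eqref{rw1}.
\end{proof}

\subsection{A contour integral for the level sets}\label{sec:rep}

\paragraph{Inversion.}
Let $M_n(w):=\sum_{|u|=n}e^{-(1-w)V(u)}$. It is holomorphic for $|\re w|<\eta$ and has mean $\Phi(w)^n$. In the lattice case, we always take $x\in nb+\lambda\mathbb Z$ when writing $Q_n(x)$, and set
\[
Q_n(x):=e^{-x}N_n(x),\qquad g(w):=\frac{\lambda}{1-e^{-\lambda(1-w)}},\qquad \cJ:=[-\pi/\lambda,\pi/\lambda].
\]
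In the Cram\'er case, we fix a smooth probability density $f$ supported in some interval $[-\eps,\eps]$, and set
\[
Q_n(x):=e^{-x}\int N_n(x-y)f(y)\dd y,\qquad g(w):=\frac1{1-w}\int e^{-(1-w)y}f(y)\dd y,\qquad \cJ:=\mathbb R .
\]
In both cases $g(0)>0$, and Fourier inversion gives, for any $c_0\in(0,\eta)$,
\begin{equation}\label{inversion}
Q_n(x)=\frac1{2\pi i}\int_{c_0+i\cJ}M_n(w)g(w)e^{-wx}\dd w,
\end{equation}
with $g$ integrable along the path.

\paragraph{A change of variable.}
Since $\log\Phi(w)=\sigma^2w^2/2+O(w^3)$, there is a function $\omega$, holomorphic near $0$ and real on the real axis, such that
\[
\Phi(\omega(v))=e^{v^2/2},\qquad \omega(0)=0,\qquad \omega'(0)=1/\sigma .
\]
For BBM, $\omega(v)=v$. We fix $\rho\in(0,1)$ small enough that, on the closure of $\mathbb D:=\{|v|<4\rho\}$, the function $\omega$ is holomorphic with $|\omega|\le\eta/2$ and $|\sigma\omega'-1|\le1/100$. In particular,
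\begin{equation}\label{cone}
\sigma\re\omega(v)\ge0.97\,s\quad\text{and}\quad \re\omega(-v)\le0\qquad\text{if }v=s+i\tau\in\mathbb D\text{ and }|\tau|\le2s .
\end{equation}
Let $v_0:=\rho(1+i)$ and define $c_0,\tau_0>0$ by $\omega(v_0)=c_0+i\tau_0$. After decreasing $\rho$, we also have
\begin{equation}\label{outer}
|\Phi(c_0+i\tau)|\le1\qquad\text{for all }\tau\in\cJ\text{ with }|\tau|\ge\tau_0 .
\end{equation}
Indeed, take $\tau_1>0$ small enough that $\re(\log\Phi)''(w)>0$ for $|w|\le2\tau_1$. If $c_0,\tau_0\le\tau_1$, then $\tau\mapsto\log|\Phi(c_0+i\tau)|$ is concave on $[-\tau_1,\tau_1]$ and vanishes at $\pm\tau_0$. This gives \eqref{outer} for $|\tau|\le\tau_1$. On the rest of $\cJ$ we have $\sup|\Phi(i\tau)|<1$, while $|\Phi(c_0+i\tau)-\Phi(i\tau)|\le\E|e^{c_0S_1}-1|$ tends to $0$ with $\rho$.

\paragraph{The reflected transform.}
For $v\in\mathbb D$ and $\gamma\ge0$, define
\[
h_v(y):=\frac{e^{\omega(v)y}-e^{\omega(-v)y}}{v},\qquad R_n^\gamma(v):=\sum_{|u|=n}e^{-V(u)}h_v(V(u)-\gamma).
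\]
Both are even holomorphic functions of $v$, and
\begin{equation}\label{hprop}
h_0(y)=2y/\sigma,\qquad |h_v(y)|\le Ce^{\eta|y|},\qquad \E[h_v(y+S_1)]=e^{v^2/2}h_v(y).
\end{equation}
Put $H(v):=g(\omega(v))\omega'(v)$. For $D$ holomorphic on $\mathbb D$, let
\[
\cT_{\ell,x}D:=\frac1{2\pi i}\int_{\bar v_0}^{v_0}vD(v)H(v)\,e^{\ell v^2/2-x\omega(v)}\dd v,
\]
where the integral is taken along any path in $\mathbb D$.

\begin{lem}\label{lem:rep}
Almost surely, for all large $n$, the following holds for all $x>0$ and all $\gamma\in[0,x/2]$ such that $V(u)\ge\gamma$ whenever $|u|=n$:
\[
|Q_n(x)-\cT_{0,x-\gamma}R_n^\gamma|\le Cn^2e^{-cx}.
\]
\end{lem}

\begin{proof}
Consider first $w=c_0+i\tau$ with $\tau\in\cJ$ and $|\tau|\ge\tau_0$. Given $\cF_k$, the difference $M_{k+1}(w)-\Phi(w)M_k(w)$ is a sum over $|u|=k$ of independent centered terms. By \eqref{H2}, their second moments are at most $Ce^{-2(1-c_0)V(u)}$. On $G_K$ we may keep only the terms with $V(u)\ge-K$, whose second moments are at most $C_Ke^{-V(u)}$. By orthogonality and \eqref{outer}, $\E[\1_{G_K}|M_n(w)|^2]\le C_Kn$.

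The integral of $|M_ng|$ over these $w$ therefore has second moment at most $C_Kn$ on $G_K$. By the Borel--Cantelli lemma and since $\P(G_K)\to1$, it is a.s.\ at most $n^2$ for large $n$. So this part of \eqref{inversion} is at most $n^2e^{-c_0x}$.

In the remaining part, substitute $w=\omega(v)$ and use the identity
\begin{equation}\label{image}
M_n(\omega(v))=e^{\gamma\omega(v)}\Big(vR_n^\gamma(v)+\sum_{|u|=n}e^{-V(u)}e^{\omega(-v)(V(u)-\gamma)}\Big).
\end{equation}
The first term gives $\cT_{0,x-\gamma}R_n^\gamma$. We integrate the second along the segment $[\bar v_0,v_0]$. By \eqref{cone}, it contributes at most $CW_ne^{-c(x-\gamma)}$. The nonnegative martingale $W_n$ is a.s.\ bounded, so the lemma follows.
\end{proof}

\subsection{Estimates on the contour integrals}

We say that an estimate holds \emph{at the edge} if it holds as $n\to\infty$ and $x/n\to0$ with $x\ge n^{1/3}$. Let $a>0$ be the small solution of the saddle point equation $na=x\omega'(a)$, and set
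\[
I:=x\omega(a)-\frac{na^2}{2},\qquad p:=xn^{-3/2}e^{-I}.
\]
Then $a\sim x/(\sigma n)$, $I\sim x^2/(2\sigma^2n)$ and $\partial I/\partial x=\omega(a)\to0$. Since $I=o(x)$, a term of order $n^Ce^{-cx}$ is $o(n^{-j}p)$ for every $j$ at the edge. We call such terms \emph{negligible}.

For $a'\in[0,\rho/2]$ and $\theta\in\{\frac12,1\}$, consider the path
\[
\Gamma_{a',\theta}:=\{\max(a',\theta|\tau|)+i\tau:\ |\tau|\le\rho\}.
\]
The path $\Gamma_{a',1}$ joins $\bar v_0$ to $v_0$ within $\{\re v^2\ge0\}$. To join these points with $\Gamma_{a',1/2}$, we add the two \emph{horizontal segments} $[\rho/2,\rho]\pm i\rho$. On them, $\re v^2\le0$ and $|e^{-x\omega(v)}|\le e^{-cx}$. The bounds \eqref{cone} apply on all these paths. We always write $v=s+i\tau$.

By Taylor's formula, $\re\omega(v)\ge\omega(s)-C\tau^2\ge\omega(a)-C\tau^2$ on $\Gamma_{a,1/2}$. On this path we also have $\re v^2\le a^2-\frac34\tau^2$. Hence, at the edge,
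\begin{equation}\label{descent}
|e^{nv^2/2-x\omega(v)}|\le e^{-I-n\tau^2/3}\qquad\text{for }v\in\Gamma_{a,1/2}.
\end{equation}

\begin{lem}\label{lem:saddle}
At the edge,
\begin{equation}\label{mean}
\E[Q_n(x)]\sim \frac{g(0)\,e^{-I}}{\sqrt{2\pi\sigma^2n}},
\end{equation}
so that $q:=\frac{2x}{\sigma^2n}\E[Q_n(x)]$ is of order $p$. Moreover, for any fixed $F$ holomorphic on $\mathbb D$, we have $\cT_{n,x}F=(\frac\sigma2F(0)+o(1))\,q$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{laplace}
\frac1{2\pi i}\int_{\bar v_0}^{v_0}F(v)e^{nv^2/2-x\omega(v)}\dd v=(F(0)+o(1))\frac{e^{-I}}{\sqrt{2\pi n}} .
\end{equation}
Integrate along $\Gamma_{a,1/2}$, the horizontal segments being negligible. With $z=\sqrt n(v-a)$, the exponent is $-I+z^2/2+O(|z|^2x/n)$. By \eqref{descent}, we may replace $F(v)$ by $F(0)$, drop the error in the exponent and extend the path to infinity, at a cost $o(e^{-I}/\sqrt n)$. The integral of $e^{z^2/2}$ along the extended path is $i\sqrt{2\pi}$, which proves \eqref{laplace}.

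Taking expectations in \eqref{inversion} and using \eqref{outer}, we see that $\E[Q_n(x)]$ is the left-hand side of \eqref{laplace} with $F=H$, up to a negligible term. This gives \eqref{mean}. Finally, an integration by parts yields
\[
\cT_{n,x}F=\frac1{2\pi i\,n}\int_{\bar v_0}^{v_0}\big(x\omega'FH-(FH)'\big)(v)\,e^{nv^2/2-x\omega(v)}\dd v+O(e^{-cx}),
\]
and we apply \eqref{laplace} to $\omega'FH$ and to $(FH)'$.
\end{proof}

Let $\mu(v):=\max(0,-\re v^2)$. For $r\ge1$, let $\cD_r$ be the set of even holomorphic functions $D$ on $\mathbb D$ such that
\[
|D(v)|\le(1+r|v|^2)^2e^{r\mu(v)/2}\qquad\text{for }|v|\le2\rho .
\]
We will see that the noise created during $r$ generations is a random multiple of such a function. The next lemma bounds its effect on the profile.

\begin{lem}\label{lem:kernel}
Let $r\ge1$ and $D\in\cD_r$.
\begin{enumerate}
\item[(a)] If $\ell\ge2r$ and $1\le x\le\ell$, then $|\cT_{\ell,x}D|\le Cx\ell^{-3/2}+Cr^2e^{-cx}$.
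\item[(b)] At the edge, if $r\le n/4$, then $|\cT_{n-r,x}D|\le Cp$.
\item[(c)] At the edge, if $0\le\ell\le3n/4$, $r\le x^2$ and $0\le\gamma\le x/100$, then $|\cT_{\ell,x-\gamma}D|\le Cx^{-2}e^{-I}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell\ge r$, the horizontal segments contribute at most $Cr^2e^{-cx}$ to $\cT_{\ell,x}D$.

(a) On $\Gamma_{0,1/2}$ we have $|D(v)e^{\ell v^2/2}|\le Ce^{-c\ell\tau^2}$ and, by \eqref{cone}, $|H(v)e^{-x\omega(v)}-H(0)|\le Cx|v|$. Replacing $H(v)e^{-x\omega(v)}$ by $H(0)$ on this path thus costs at most $Cx\ell^{-3/2}$. What remains is a constant times the integral of $vD(v)e^{\ell v^2/2}$ from $\rho/2-i\rho$ to $\rho/2+i\rho$. This function has an even primitive, so we may integrate from $-\rho/2+i\rho$ to $\rho/2+i\rho$ instead. Along that segment $\mu(v)\ge\frac34\rho^2$, so the integral is at most $Cr^2e^{-c\ell}\le Cr^2e^{-cx}$.

(b) If $x\le\sqrt n$, then $I$ is bounded and (a) suffices. If $x>\sqrt n$, we integrate along $\Gamma_{a,1/2}$. Since $\mu(v)\le\tau^2$,
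\[
|D(v)e^{-rv^2/2}|\le(1+r|v|^2)^2e^{r\tau^2-rs^2/2}\le C(1+n\tau^2)^2e^{n\tau^2/4}.
\]
By \eqref{descent}, the integral is at most
\[
Ce^{-I}\int_{\mathbb R}(a+|\tau|)(1+n\tau^2)^2e^{-n\tau^2/12}\dd\tau\le Ce^{-I}(a+n^{-1/2})n^{-1/2}\le Cp .
\]

(c) We integrate along $\Gamma_{a,1}$, where $\mu(v)=0$, $\re v^2\le a^2$ and $s\ge a$. The saddle point equation and the bound $|\sigma\omega'-1|\le1/100$ give $I\le0.52\,ax/\sigma$ and $\ell a^2/2\le0.38\,ax/\sigma$. By \eqref{cone}, $(x-\gamma)\re\omega(v)\ge0.96\,sx/\sigma$. Hence
\[
|e^{\ell v^2/2-(x-\gamma)\omega(v)}|\le e^{-I-0.06\,sx/\sigma}\le e^{-I-cx|v|}.
\]
It remains to note that $\int_{\Gamma_{a,1}}|v|(1+x^2|v|^2)^2e^{-cx|v|}\,|\mathrm dv|\le Cx^{-2}$.
\end{proof}

We also need to move the point of reflection.

\begin{lem}\label{lem:shift}
At the edge, if $n/4\le m\le n/2$, $0\le\gamma\le2\log n$ and $V(u)\ge0$ whenever $|u|=m$, then
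\[
|\cT_{n-m,x-\gamma}R_m^\gamma-\cT_{n-m,x}R_m^0|\le CW_m\frac{\sqrt n\log n}{x}\,p .
\]
\end{lem}

\begin{proof}
By \eqref{image}, the difference equals
\[
\frac1{2\pi i}\int_{\bar v_0}^{v_0}M_m(\omega(-v))\big(1-e^{\gamma(\omega(v)-\omega(-v))}\big)H(v)\,e^{(n-m)v^2/2-x\omega(v)}\dd v .
\]
On $\Gamma_{a,1/2}$ and on the horizontal segments, \eqref{cone} gives $|M_m(\omega(-v))|\le W_m$. The second factor is at most $C\gamma|v|e^{C\gamma|v|}$. The horizontal segments thus contribute $W_m$ times a negligible term. On $\Gamma_{a,1/2}$, \eqref{descent} bounds the last exponential by
\[
e^{-I-n\tau^2/3+m\tau^2/2-ms^2/2}\le e^{-I-n|v|^2/12}.
\]
Since $e^{C\gamma|v|}\le Ce^{n|v|^2/24}$, the integral is at most $C\gamma W_me^{-I}/n$, as claimed.
\end{proof}

\subsection{Uniform bounds for the increments}

The following lemma is the step modeled on \cite{CP26}. A moment bound for each parameter, valid on a barrier event, is made uniform by Cauchy's formula.

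\begin{lem}\label{lem:noise}
Let $K>0$, $\gamma\ge0$, and let $m,r\ge1$ be integers. For $j\ge0$, set $m_j:=m+jr$ and
\[
D_{j,k}(v):=e^{-(k-m_j)v^2/2}R_k^\gamma(v)-R_{m_j}^\gamma(v),\qquad m_j\le k\le m_{j+1}.
\]
There are random variables $\xi_j\ge0$ such that
\[
\sum_{j\ge0}\E[\xi_j^2]\le C_Ke^{-\gamma}m^{-1/2}
\]
and such that, on $G_K\cap E_{m,\gamma}$, we have $D_{j,k}\in\xi_j\cD_r$ for all $j$ and $k$.
\end{lem}

\begin{proof}
\emph{A fixed parameter.} Write $R^\gamma_{l+1}(v)-e^{v^2/2}R^\gamma_l(v)=\sum_{|u|=l}\chi_u(v)$, where
\[
\chi_u(v):=\sum_{u'\text{ child of }u}e^{-V(u')}h_v(V(u')-\gamma)-e^{v^2/2}e^{-V(u)}h_v(V(u)-\gamma).
\]
Given $\cF_l$, these terms are independent, and they are centered by \eqref{hprop}. If $V(u)\ge\gamma$, then \eqref{hprop}, \eqref{H2} and $\eta\le1/4$ give
\[
\E[|\chi_u(v)|^2\mid\cF_l]\le Ce^{-2V(u)+2\eta(V(u)-\gamma)}\le Ce^{-\gamma}e^{-V(u)}e^{-(V(u)-\gamma)/2}.
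\]
Call $u$ \emph{admissible} if $V(u_i)\ge-K$ for $i\le m$ and $V(u_i)\ge\gamma$ for $m\le i\le|u|$. Define
\[
\widetilde D_{j,k}(v):=\sum_{l=m_j}^{k-1}e^{-(l+1-m_j)v^2/2}\sum_{|u|=l,\ u\text{ admissible}}\chi_u(v).
\]
This is a martingale in $k$ and an even holomorphic function of $v$. It equals $D_{j,k}$ on $G_K\cap E_{m,\gamma}$. By Doob's inequality and the many-to-one formula,
\begin{equation}\label{pointwise}
\E\Big[\max_k|\widetilde D_{j,k}(v)|^2\Big]\le Ce^{r\mu(v)}\nu_j,
\end{equation}
where
\[
\nu_j:=e^{-\gamma}\sum_{l=m_j}^{m_{j+1}-1}\E\Big[e^{-(S_l-\gamma)/2};\ \min_{i\le m}S_i\ge-K,\ \min_{m\le i\le l}S_i\ge\gamma\Big].
\]
The Markov property at time $m$, \eqref{rw2} and \eqref{rw1} show that $\sum_j\nu_j\le C_Ke^{-\gamma}m^{-1/2}$.

\emph{All parameters.} For $|v|\le2\rho$, let $B(v)$ be the disc with center $v$ and radius $\rho\,r^{-1/2}(1+r|v|^2)^{-1/2}$. It lies in $\{|v'|\le3\rho\}$, and $r|v'^2-v^2|\le C$ for $v'\in B(v)$. Apply Cauchy's formula to $\widetilde D_{j,k}^2$ on circles around $v$ and average over the radius. Writing $\mathrm dA$ for the area measure, we get
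\[
|\widetilde D_{j,k}(v)|^2\le Cr(1+r|v|^2)\int_{B(v)}|\widetilde D_{j,k}|^2\dd A\le(1+r|v|^2)^4e^{r\mu(v)}\xi_j^2,
\]
where, for a suitable constant $C$,
\[
\xi_j^2:=C\int_{|v'|\le3\rho}\max_k|\widetilde D_{j,k}(v')|^2\,e^{-r\mu(v')}\frac{r\dd A(v')}{(1+r|v'|^2)^3}.
\]
The measure $r(1+r|v'|^2)^{-3}\dd A(v')$ has total mass $\pi/2$ on $\mathbb C$. Fubini's theorem and \eqref{pointwise} therefore give $\E[\xi_j^2]\le C\nu_j$.
\end{proof}

\section{Almost sure convergence: proof of Theorem \ref{thm:as}}\label{sec:as}

Replacing $x_n$ by $\min(x_n,n^{2/5})$ strengthens the conclusion, so we assume $x_n\le n^{2/5}$. Monotonicity and summability give $x_n^3/n\to\infty$, so the estimates at the edge apply. Let $T$ run through the powers of $2$, and set
\[
m:=T/2,\qquad X:=x_T,\qquad \gamma:=\log(T^{3/2}X^{-3}).
\]
Since $\sum_{T/2<n\le T}x_n^{-3}\ge T/(2X^3)$, we have
\begin{equation}\label{dyadic}
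\sum_T\frac{T}{X^3}<\infty .
\end{equation}
To each $n$ we attach the $T$ such that $T\le n<2T$. Then $n/4\le m\le n/2$ and, for large $n$, $0\le\gamma\le2\log n$. All limits below are taken as $n\to\infty$ and $x/n\to0$ with $x\ge x_n$; in particular $x\ge X$. Since $\P(G_K)\to1$, it is enough to argue almost surely on $G_K$ for a fixed $K$. We first prove that
\begin{equation}\label{goal}
Q_n(x)/q\longrightarrow Z_\infty .
\end{equation}

\medskip\noindent\emph{Step 1: generations before $m$.}
For each $j\ge1$, apply Lemma \ref{lem:noise} with barrier $0$ and with $2^j$ as both starting time and window length. Keep only the first window. This gives $\zeta_j\ge0$ with $\E[\zeta_j^2]\le C_K2^{-j/2}$ such that, on $G_K\cap E_{2^j,0}$,
\[
D_j(v):=e^{-2^jv^2/2}R^0_{2^{j+1}}(v)-R^0_{2^j}(v)\quad\text{belongs to }\zeta_j\cD_{2^j}.
\]
Almost surely $\sum_j\zeta_j<\infty$, and by Lemma \ref{lem:barrier} the event $E_{2^J,0}$ occurs for all large $J$. For such a $J$ and for $m>2^J$, telescoping gives
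\[
\cT_{n-m,x}R_m^0=\cT_{n-2^J,x}R^0_{2^J}+\sum_{j:\ 2^J\le2^j<m}\cT_{n-2^j,x}D_j .
\]
Apply Lemma \ref{lem:saddle} to $F(v)=e^{-2^Jv^2/2}R^0_{2^J}(v)$, for which $F(0)=2Z_{2^J}/\sigma$. It shows that the first term is $(Z_{2^J}+o(1))q$. In the sum we have $2^j\le n/4$, so Lemma \ref{lem:kernel}(b) bounds it by $Cq\sum_{j\ge J}\zeta_j$. Letting $J\to\infty$, we obtain
\begin{equation}\label{step1}
\cT_{n-m,x}R_m^0=(Z_\infty+o(1))\,q .
\end{equation}

\medskip\noindent\emph{Step 2: raising the barrier.}
By Lemma \ref{lem:barrier},
\[
\P(G_K\setminus E_{m,\gamma})\le C_KT/X^3,\qquad \P(G_K\cap\{W_m>m^{-2/5}\})\le C_KT^{-1/10}.
\]
Both bounds are summable over $T$. So, for all large $T$, the event $E_{m,\gamma}$ occurs and $W_m\le m^{-2/5}$. Since $x\ge n^{1/3}$, Lemma \ref{lem:shift} and \eqref{step1} yield
\begin{equation}\label{step2}
\cT_{n-m,x-\gamma}R_m^\gamma=(Z_\infty+o(1))\,q .
\end{equation}

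\medskip\noindent\emph{Step 3: generations after $m$.}
Apply Lemma \ref{lem:noise} with $m$, $\gamma$ and $r:=\lfloor X^2\rfloor$, and let $\xi^*:=\sup_j\xi_j$. Then
\[
\E\big[(T^{3/2}X^{-3}\xi^*)^2\big]\le C_KT^3X^{-6}e^{-\gamma}T^{-1/2}=C_KT/X^3 .
\]
By \eqref{dyadic}, it follows that
\begin{equation}\label{xistar}
T^{3/2}X^{-3}\xi^*\longrightarrow0\qquad\text{a.s.}
\end{equation}
In particular $\xi^*\le1$ for large $T$. With $\ell_j:=n-m_j\le3n/4$, telescoping gives
\begin{equation}\label{tele}
\cT_{0,x-\gamma}R_n^\gamma-\cT_{n-m,x-\gamma}R_m^\gamma=\sum_{j:\ m_j<n}\cT_{\ell_j,x-\gamma}D_{j,\min(n,m_{j+1})}.
\end{equation}
The lags $\ell_j$ are spaced by $r\le x^2$, so at most $3x^2/r$ of them satisfy $\ell_j\le2x^2$. By Lemma \ref{lem:kernel}(c), these terms contribute at most $C\xi^*e^{-I}/r$ in total.

Lags $\ell_j>2x^2$ exist only if $x^2\le n$, and then $e^{-I}\ge c$. By Lemma \ref{lem:kernel}(a), and up to a negligible term, they contribute at most
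\[
C\xi^*x\sum_{\ell_j>2x^2}\ell_j^{-3/2}\le C\xi^*x\Big(\frac1{x^3}+\frac1{rx}\Big)\le \frac{C\xi^*e^{-I}}{r}.
\]
Since $p\ge cXT^{-3/2}e^{-I}$, the right-hand side of \eqref{tele} is at most $CT^{3/2}X^{-3}\xi^*p+o(p)$ in modulus. By \eqref{xistar} it is $o(p)$. Together with \eqref{step2} and Lemma \ref{lem:rep}, this proves \eqref{goal}.

\medskip\noindent\emph{Step 4: from $Q_n$ to $N_n$.}
We may apply \eqref{goal} with $x_n/2$ in place of $x_n$, so it remains valid when $x$ is shifted by a bounded amount. In the lattice case, \eqref{goal} is the theorem for $x\in nb+\lambda\mathbb Z$. Both $N_n$ and $\E[N_n]$ are constant between lattice points, so the theorem holds for all $x$.

In the Cram\'er case,
\[
e^{x-\eps}Q_n(x-\eps)\le N_n(x)\le e^{x+\eps}Q_n(x+\eps),
\]
and the same inequalities hold for the expectations. By \eqref{mean} and $\partial I/\partial x\to0$, the ratio of the two extreme expectations tends to $e^{2\eps}$. So all limit points of $\Lambda_n(x)$ lie in $[e^{-2\eps}Z_\infty,e^{2\eps}Z_\infty]$. Letting $\eps\to0$ along a sequence completes the proof. \qed

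\section{Divergence: proof of Theorem \ref{thm:div}}\label{sec:div}

We show that unusually low particles appear infinitely often, and that each of them has a fair chance of flooding the level $x_n$ about $x_n^2$ generations later. We begin with a hitting estimate.

\begin{lem}\label{lem:hit}
For $T$ large and $0\le y\le\sqrt T$, a BRW started from $y$ has a particle in $(-\infty,0)$ within $T$ generations with probability at least $ce^{-y}$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the set of particles with $|u|\le T$ which are the first of their line to have a negative position. Let $Y:=\sum_{u\in\mathcal L}e^{-V(u)}$. By the many-to-one formula and the central limit theorem,
\[
\E[Y]=e^{-y}\,\P\Big(\min_{i\le T}S_i<-y\Big)\ge e^{-y}\,\P(S_T<-\sqrt T)\ge ce^{-y}.
\]
To a pair $u,u'\in\mathcal L$, attach their most recent common ancestor $z$ if $u\neq u'$, and the parent $z$ of $u$ otherwise. The line of $z$ stays in $[0,\infty)$. For a child $z'$ of $z$, the elements of $\mathcal L$ in the subtree rooted at $z'$ have conditional expected total weight at most $e^{-V(z')}$. Summing over all $z$ whose line stays in $[0,\infty)$, we deduce from \eqref{H2} and \eqref{rw2} that
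\[
\E[Y^2]\le\E\sum_z\Big(\sum_{z'\text{ child of }z}e^{-V(z')}\Big)^2\le C\,\E\sum_ze^{-2V(z)}\le Ce^{-y}.
\]
The lemma follows from $\P(Y>0)\ge\E[Y]^2/\E[Y^2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
By \eqref{mean}, $\E[N_\ell(x)]$ is of order $e^x/\sqrt\ell$ for $x\in[\sqrt\ell/2,\sqrt\ell]$. So Theorem \ref{thm:as}, applied with the sequence $n^{2/5}$, shows that a.s., for all large $\ell$,
\begin{equation}\label{diffusive}
N_\ell(x)\ge cZ_\infty e^x/\ell\qquad\text{for all }x\in[\sqrt\ell/2,\sqrt\ell].
\end{equation}

Let $T$ run through the powers of $2$, and now set $X:=x_{4T}$. Since $\sum_{4T\le n<8T}x_n^{-3}\le4T/X^3$, we have $\sum_TT/X^3=\infty$. The terms with $X>T^{2/5}$ have a finite sum, and we discard them. We then keep either the even or the odd powers of $2$, in such a way that the sum still diverges. From now on $T$ is large and belongs to the remaining set, so the next value of $T$ is at least $4T$.

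Fix $A\ge1$, and define $\gamma\in[0,2\log T]$ by $e^\gamma=T^{3/2}/(AX^3)$. Let $\Theta$ be the first generation from $T$ on which contains a particle in $(-\infty,\gamma)$. By Lemma \ref{lem:hit} and the branching property,
\begin{equation}\label{hitting}
\P(\Theta\le2T\mid\cF_T)\ge1-\exp(-ce^\gamma\Sigma_T),\qquad\text{where }\Sigma_T:=\sum_{|u|=T}e^{-V(u)}\1_{\{V(u)\le\sqrt T\}}.
\end{equation}
By \eqref{diffusive}, a.s.\ for large $T$,
\begin{equation}\label{Sigma}
\Sigma_T\ge\int_{\sqrt T/2}^{\sqrt T}e^{-x}N_T(x)\dd x\ge cZ_\infty T^{-1/2}.
\end{equation}

Condition on $\cF_\Theta$ and suppose that $\Theta\le2T$. Let $n$ be the smallest integer larger than $\Theta$ such that $n-\Theta\ge x_n^2$. The integer $\Theta+\lceil X^2\rceil\le4T$ satisfies this inequality, so $n\le4T$ and $x_n\le X$. By minimality and monotonicity, $\ell:=n-\Theta$ lies in $[x_n^2,x_n^2+1]$. Since $\gamma=o(x_n)$, we have $x_n-\gamma\in[\sqrt\ell/2,\sqrt\ell]$.

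Choose a particle below $\gamma$ at generation $\Theta$, and apply \eqref{diffusive} to its descendants. With conditional probability at least $c$, this gives $N_n(x_n)\ge ce^{x_n-\gamma}x_n^{-2}$. On the other hand, $\E[N_n(x_n)]=\E[e^{S_n};S_n\le x_n]\le Ce^{x_n}/\sqrt n$ by \eqref{rw1}. On this event, therefore,
\[
\Lambda_n(x_n)\ge c\,n^{3/2}e^{-\gamma}x_n^{-3}\ge c_1A,
\]
where $c_1>0$ does not depend on $A$.

Let $\mathcal A_T\in\cF_{4T}$ be the event that $\Lambda_n(x_n)\ge c_1A$ for some $n\in[T,4T]$. Combining the above with \eqref{hitting} and \eqref{Sigma}, we get, a.s.\ for large $T$,
\[
\P(\mathcal A_T\mid\cF_T)\ge c\min\Big(1,\frac{Z_\infty T}{AX^3}\Big).
\]
On $\{Z_\infty>0\}$ these probabilities have an infinite sum. By L\'evy's conditional Borel--Cantelli lemma, $\mathcal A_T$ occurs infinitely often, a.s.\ on survival. Since $A$ is arbitrary, the proof is complete.
\end{proof}

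\section{Continuous time: proofs of Corollaries \ref{cor:bbm} and \ref{cor:bst}}\label{sec:cont}

We use the standard device of passing through discrete skeletons with small mesh.

\begin{proof}[Proof of Corollary \ref{cor:bbm}]
Let $h$ be a negative power of $2$. At the times $nh$, the BBM is a BRW which satisfies \eqref{H1}, \eqref{H2} and Cram\'er's condition. Its variance is $h$, and the limit $Z_\infty$ does not depend on $h$. The second assertion is Theorem \ref{thm:div} with $h=1$. Since $\E[N_t(x)]\sim e^{x-x^2/(2t)}/\sqrt{2\pi t}$ as $x/t\to0$, Theorem \ref{thm:as} gives the first assertion along every skeleton, with $x_t/2$ in place of $x_t$.

It remains to interpolate. Fix $\eps\in(0,1)$. Call a particle \emph{quiet} on a time interval if it neither branches nor moves by more than $\eps$ during it. Choose $h\le\eps$ such that a particle is quiet during a time $h$ with probability at least $1-\eps/2$. Consider any set of at least $n$ particles selected at a stopping time. By Hoeffding's inequality, a fraction at least $1-\eps$ of them is quiet during the next $h$ units of time, except with probability $e^{-\eps^2n/2}$.

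For each $x\in\eps\mathbb Z\cap[-1,n]$, we apply this to the particles in $(-\infty,x]$ at the following times: the time $nh$ and, for each $j\le n^2$, the first $t\in[nh,(n+1)h]$ with $N_t(x)\ge(1+\eps)^j$. Almost surely, for large $n$, fewer than $(1+\eps)^{n^2}$ particles are born by time $(n+1)h$. By the Borel--Cantelli lemma, a.s.\ for large $n$,
\begin{equation}\label{sandwich}
(1-\eps)N_{nh}(x-\eps)-n\le N_t(x)\le\frac{1+\eps}{1-\eps}N_{(n+1)h}(x+\eps)+2n
\end{equation}
for all $t\in[nh,(n+1)h]$ and all $x\in\eps\mathbb Z\cap[0,n]$. The normalization in the corollary is much larger than $n$. It changes by a factor $e^{O(\eps)}$ when $t$ and $x$ change by $O(\eps)$. Monotonicity in $x$ takes care of the levels outside $\eps\mathbb Z$, and we conclude by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bst}]
Consider the Yule tree, in which each leaf splits into two leaves at rate $1$. Let $Y_k(t)$ be the number of leaves at depth $k$, so that $\E[Y_k(t)]=e^{-t}(2t)^k/k!$. At its successive splitting times $t_n$, this tree has the law of the binary search tree process, and $t_n-\log n$ converges a.s.\ to a finite limit $s_\infty$ \cite{CKMR05}. We may therefore assume that $U_k(n)=Y_k(t_n)$.

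Let $\kappa:=\log(\alpha/2)$, so that $\alpha\kappa=\alpha-1$. Place a leaf of depth $k$ at position $\kappa(\alpha t-k)$ at time $t$. At the times $nh$, this is a BRW satisfying \eqref{H1}. It satisfies \eqref{H2} because the second moments of the sums $\sum_kz^kY_k(t)$, $z>0$, solve linear differential equations and are finite. The step of the associated walk is $\kappa(\alpha h-P)$, where $P$ is Poisson with mean $\alpha h$. We are thus in the lattice case, with span $|\kappa|$ and variance $\alpha\kappa^2h$. Moreover $Z_\infty>0$ a.s.

Set $x_t:=|\kappa|\,d_{\lceil e^{t/2}\rceil}/2$, so that $\int_1^\infty x_t^{-3}\dd t<\infty$. Let $x:=\kappa(\alpha t-k)$. Then $Y_k(t)=N_t(x)-N_t(x-|\kappa|)$, and by \eqref{mean} the ratio of the expectations of these two terms tends to $e^{|\kappa|}>1$. So Theorem \ref{thm:as} gives
\begin{equation}\label{yule}
Y_k(t)\sim\frac{2x}{\alpha\kappa^2t}\,Z_\infty\,e^{-t}\frac{(2t)^k}{k!}\qquad\text{as }t\to\infty,\ x/t\to0,\ x\ge x_t/2,
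\end{equation}
along every skeleton.

Call a leaf quiet if it does not split. The proof of \eqref{sandwich} then applies to $Y_k$, with the same $k$ on both sides. The right-hand side of \eqref{yule} changes by a factor $e^{O(h)}$ over a time $h$. Hence \eqref{yule} holds in continuous time for $x\ge x_t$.

Finally, take $t=t_n$. Then $x=|\kappa||k-\alpha\log n|+O(1)$, which is at least $x_{t_n}$ for large $n$. Also,
\[
e^{-t_n}(2t_n)^k\sim e^{(\alpha-1)s_\infty}\frac{(2\log n)^k}{n}.
\]
The corollary follows with $\mathcal Z_\alpha:=2Z_\infty e^{(\alpha-1)s_\infty}/(\alpha|\kappa|)$.
\end{proof}

\begin{thebibliography}{CKMR05}\small
\bibitem[A\"id13]{Aid13} E.~A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann.\ Probab.} 41, 2013.
\bibitem[AS14]{AS14} E.~A\"id\'ekon and Z.~Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann.\ Probab.} 42, 2014.
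\bibitem[BCF26]{BCF26} J.~Berestycki, L.~Chataignier and G.~Flath. Almost sure path localisation for the derivative martingale of branching Brownian motion. arXiv:2608.06263, 2026.
\bibitem[Big79]{Big79} J.~D.~Biggins. Growth rates in the branching random walk. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} 48, 1979.
\bibitem[Big92]{Big92} J.~D.~Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann.\ Probab.} 20, 1992.
\bibitem[BK04]{BK04} J.~D.~Biggins and A.~E.~Kyprianou. Measure change in multitype branching. \emph{Adv.\ in Appl.\ Probab.} 36, 2004.
\bibitem[CDJ01]{CDJ01} B.~Chauvin, M.~Drmota and J.~Jabbour-Hattab. The profile of binary search trees. \emph{Ann.\ Appl.\ Probab.} 11, 2001.
\bibitem[CKMR05]{CKMR05} B.~Chauvin, T.~Klein, J.-F.~Marckert and A.~Rouault. Martingales and profile of binary search trees. \emph{Electron.\ J.\ Probab.} 10, 2005.
\bibitem[CP26]{CP26} X.~Chen and M.~Pain. Fluctuations of additive martingale limits of branching Brownian motion. arXiv:2609.10530, 2026.
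\bibitem[Fla25]{Fla25} G.~Flath. The number of particles at sublinear distances from the tip in branching Brownian motion. arXiv preprint, 2025.
\bibitem[HS09]{HS09} Y.~Hu and Z.~Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann.\ Probab.} 37, 2009.
\bibitem[Hu15]{Hu15} Y.~Hu. The almost sure limits of the minimal position and the additive martingale in a branching random walk. \emph{J.\ Theoret.\ Probab.} 28, 2015.
\bibitem[KM17]{KM17} K.~Kolesko and M.~Meiners. Convergence of complex martingales in the branching random walk: the boundary. \emph{Electron.\ Commun.\ Probab.} 22, 2017.
\bibitem[KMS17]{KMS17} Z.~Kabluchko, A.~Marynych and H.~Sulzbach. General Edgeworth expansions with applications to profiles of random trees. \emph{Ann.\ Appl.\ Probab.} 27, 2017.
\bibitem[Koz76]{Koz76} M.~V.~Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab.\ Appl.} 21, 1976.
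\bibitem[Mad16]{Mad16} T.~Madaule. First order transition for the branching random walk at the critical parameter. \emph{Stochastic Process.\ Appl.} 126, 2016.
\bibitem[MP19]{MP19} P.~Maillard and M.~Pain. 1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale. \emph{Ann.\ Probab.} 47, 2019.
\bibitem[Pet75]{Pet75} V.~V.~Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem[Uch82]{Uch82} K.~Uchiyama. Spatial growth of a branching process of particles living in $\mathbb R^d$. \emph{Ann.\ Probab.} 10, 1982.
\end{thebibliography}

\end{document}
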